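# Regularity of invariant distributions on real symmetric pairs: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harinck proved a regularity theorem for nice symmetric pairs: an invariant distribution that is killed by a polynomial in the Casimir operator, and agrees with a locally integrable function on the regular set, equals that function. We determine all real reductive symmetric pairs for which this holds, and prove a stronger statement for them. On every other pair we construct a nonzero invariant eigendistribution, on an invariant open set, that vanishes on the regular set.

## 1. Introduction

Let $\mathfrak g=\mathfrak h\oplus\mathfrak q$ be a real reductive Lie algebra with involution $\sigma$. Fix a nondegenerate symmetric form $B$, invariant under $\operatorname{ad}\mathfrak g$ and $\sigma$, and equal to the Killing form on $[\mathfrak g,\mathfrak g]$. It identifies a polynomial $f$ on $\mathfrak q$ with a constant coefficient operator $\partial(f)$. Put $\omega(x)=B(x,x)$ and $\Delta=\partial(\omega)$.

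Let $H$ be any open subgroup of $\operatorname{Aut}([\mathfrak g,\mathfrak g])^\sigma$, acting trivially on the centre. This includes the setting of [Ha]. A distribution on an open subset of $\mathfrak q$ is:

- *locally invariant* if it is killed by the vector fields $x\mapsto[v,x]$, $v\in\mathfrak h$;
- *singular* if it vanishes on the set $\mathfrak q^{reg}$ of regular semisimple elements;
- an *eigendistribution* if it is an eigenvector of all $\partial(f)$, $f\in\mathbb C[\mathfrak q]^H$.

The *irreducible factors* of the pair are the minimal $\sigma$-stable ideals of $[\mathfrak g,\mathfrak g]$ not contained in $\mathfrak h$. For an indivisible root $\alpha$ of a Cartan subspace, put $m(\alpha)=\dim\mathfrak g_{\mathbb C}^{\alpha}+\dim\mathfrak g_{\mathbb C}^{2\alpha}$. An irreducible pair is *nice* if all $m(\alpha)\le2$. It is *robust* if it is nice or all $m(\alpha)$ are even.

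### Previous results

The subject starts with Harish-Chandra's theorem for the group case [HC]. Nice pairs have no nonzero singular invariant eigendistribution (Sekiguchi [Se]; see also Levasseur–Stafford [LS]), and their invariant eigendistributions are locally integrable (Galina–Laurent [GL]). Harinck [Ha] proved statement (iii) below for nice pairs. Rank one was studied by van Dijk [vD], and examples of singular eigendistributions are known [Se, (6.2)]. Torossian [T] excluded them on arbitrary pairs when the eigenvalue is regular.

The strongest general result I know for arbitrary eigenvalues is due to Bellamy, Levasseur, Nevins and Stafford; see also [BNS].

**Theorem A** ([BLNS, Corollary 1.5 and Theorem 8.23]). *On a robust pair, a singular locally invariant distribution on an open set that is an eigenvector of all $\partial(f)$, $f\in\mathbb C[\mathfrak q]^{\mathfrak h}$, is zero.*

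### The result

Let $V,W$ be nondegenerate Hermitian spaces over $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$. Let $\mathsf G(V,W)$ be the pair in which $\mathfrak g$ is $\mathfrak{so}$, $\mathfrak{su}$ or $\mathfrak{sp}$ of $V\oplus W$, and $\mathfrak h$ is the stabilizer of $V$. Thus $\mathfrak q=\operatorname{Hom}_{\mathbb F}(V,W)$. Call an irreducible pair *listed* if it is one of the following.

- **(L1)** A robust pair.
- **(L2)** A pair on which $\omega$ is definite.
- **(L3)** $\mathsf G(V,W)$ with $W$ definite and $\dim W\ge\dim V$.
- **(L4)** $\mathsf G(V,W)$ over $\mathbb R$, with $V$ definite, $W$ of Witt index one, and $\dim W-\dim V$ even and positive.
- **(L5)** $\mathsf G(\mathbb H^{1,1},\mathbb H^{1,1})=(\mathfrak{sp}(2,2),\mathfrak{sp}(1,1)\oplus\mathfrak{sp}(1,1))$.

**Main Theorem.** *For a real reductive symmetric pair the following are equivalent.*

**(i)** *Every irreducible factor is listed.*

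**(ii)** *Let $D$ be any $\mathfrak h$-invariant differential operator with polynomial coefficients and with the principal symbol of $\Delta^N$, $N\ge1$. Let $\Theta$ be locally invariant on an open set $\mathcal V$. If $D\Theta$ is a Radon measure and $\Theta=F$ on $\mathcal V\cap\mathfrak q^{reg}$ with $F\in L^1_{loc}(\mathcal V)$, then $\Theta=F$ on $\mathcal V$.*

**(iii)** *Let $\Theta$ be an $H$-invariant distribution on any $H$-invariant open set $\mathcal V$. If $P(\Delta)\Theta=0$ for some polynomial $P\ne0$, and $\Theta=F$ on $\mathcal V\cap\mathfrak q^{reg}$ with $F\in L^1_{loc}(\mathcal V)^H$, then $\Theta=F$ on $\mathcal V$.*

**(iv)** *No $H$-invariant open set carries a nonzero singular $H$-invariant eigendistribution.*

The theorem goes beyond the results above in three ways.

1. **It is a classification.** The class of pairs in Harinck's theorem, and in Theorem A, is replaced by the largest possible one. The answer depends on the real form.
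2. **It covers new pairs.** Examples are (L5), and (L4) with $\dim V\ge2$ and $\dim W-\dim V\ge4$, such as $(\mathfrak{so}(7,1),\mathfrak{so}(5,1)\oplus\mathfrak{so}(2))$. These are not robust. They also violate the inequality that defines niceness in [Ha], even at real points, since they have indefinite rank one descendants of dimension at least $5$.
3. **Its hypotheses are weaker.** On robust pairs, one equation replaces the full system in Theorem A. That equation may have lower order terms and a measure on the right side.

The counterexamples to (iv) live on invariant open sets, as in Harinck's statement. We do not claim that they extend to all of $\mathfrak q$.

The implications (ii)⇒(iii)⇒(iv) are immediate. We prove (i)⇒(ii) in §§2–5 and (iv)⇒(i) in §§6–8. Besides standard structure theory, we use Theorem A and the classification of symmetric pairs [B, He].

The descent method comes from [HC, vD, Se]. Rescaling to separate an integrable function from a singular term is due to Atiyah [A] and is used in [Ha]. Weighted dilations of slices appear in [GL]. Viewing singular distributions as modules over invariant operators follows [W, LS].

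## 2. Slices

Let $\Sigma\subset\mathfrak q$ be an affine subspace and $\mathfrak m\subset\mathfrak h$ a linear subspace. Suppose that
$$\Phi:\mathfrak m\times\Sigma\to\mathfrak q,\qquad \Phi(v,z)=e^{\operatorname{ad}v}z,$$
is a local diffeomorphism at $(0,z_0)$. The derivatives in $v$ are smooth combinations of vector fields from $\mathfrak h$. So a locally invariant germ $T$ at $z_0$ satisfies $\Phi^*T=1\otimes T_\Sigma$ for a unique germ $T_\Sigma$ on $\Sigma$.

This restriction is injective and restricts supports. It takes locally integrable functions to locally integrable functions, and measures to measures. For an invariant operator $D$, delete from $\Phi^*D$ the terms with $v$-derivatives and set $v=0$. The resulting *radial part* satisfies $(DT)_\Sigma=D_\Sigma T_\Sigma$.

### 2.1. Semisimple slices

Let $A\in\mathfrak q$ be semisimple, with centralizer $\mathfrak z$. Write $\mathfrak z\cap\mathfrak q=\mathfrak c\oplus\mathfrak s$, where $\mathfrak c$ is central in $\mathfrak z$ and $\mathfrak s=[\mathfrak z,\mathfrak z]\cap\mathfrak q$. Then $\mathfrak s=0$ exactly when $A$ is regular. Otherwise we call the pair defined by $[\mathfrak z,\mathfrak z]$ a *descendant*, ignoring ideals contained in $\mathfrak h$, and denote it by $\mathfrak s$.

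A descendant of a descendant is a descendant: use $A+\varepsilon A'$. So is each irreducible factor of a descendant: use regular elements in the other factors. On each such factor, $B$ is a nonzero real multiple of the Killing form. We allow such multiples from now on.

Take $\Sigma=\mathfrak c\oplus\mathfrak s$ and $\mathfrak m=[A,\mathfrak q]$, and denote restriction and radial part by $\flat$. Up to a constant, the Jacobian of $\Phi$ at $(0,Z)$ is
$$\xi(Z)=\det\big((\operatorname{ad}A)^{-1}\operatorname{ad}Z\mid\mathfrak m\big).$$
It is nonzero whenever $\operatorname{ad}Z$ is invertible on $[A,\mathfrak g]$. The construction is equivariant for the stabilizer $H^A$.

If $D$ has polynomial coefficients, the chain rule shows that $D^\flat$ has coefficients in $\mathbb C[\Sigma][\xi^{-1}]$. Its order is at most that of $D$. Its symbol in that order is the restriction of the symbol of $D$, because $[\mathfrak m,Z]=\Sigma^\perp$.

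### 2.2. Nilpotent slices

In this subsection and in §3 the pair is semisimple and $n=\dim\mathfrak q>0$. Let $E$ be the Euler vector field. An operator $D$ has *degree* $j$ if $[E,D]=jD$.

A nilpotent $X\in\mathfrak q$ lies in an $\mathfrak{sl}_2$-triple $(h,X,Y)$ with $h\in\mathfrak h$ and $Y\in\mathfrak q$ [Se, Lemma 1.7]. For $X=0$ take $h=Y=0$. With $U=\mathfrak q^Y\neq0$ we have $\mathfrak q=[\mathfrak h,X]\oplus U$.

Choose a basis $u_i$ of $U$ with $[h,u_i]=-n_iu_i$, and let $x_i$ be the coordinates. Put
$$w_i=1+n_i/2\ge1,\qquad |w|=\sum w_i,\qquad \rho_t(x)=(t^{w_i}x_i)_i.$$
Take $\Sigma=X+U$, identified with $U$, and let $\mathfrak m$ be an $\operatorname{ad}h$-stable complement of $\mathfrak h^X$ in $\mathfrak h$. Denote restriction and radial part by $\natural$.

With $a_t=\exp(-\tfrac12\log t\operatorname{ad}h)$ we have $t\,a_t\Phi(v,X+u)=\Phi(a_tv,X+\rho_tu)$. Hence, for locally invariant $T$ and invariant $D$ of degree $j$,
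$$(ET)^\natural=\sum w_ix_i\partial_i\,T^\natural,\qquad (D^\natural\varphi)\circ\rho_t=t^jD^\natural(\varphi\circ\rho_t).\tag{1}$$

**Lemma 1.** *If $u\in U$ is small and nonzero and $X+u$ is nilpotent, then $\dim[\mathfrak h,X+u]>\dim[\mathfrak h,X]$.*

*Proof.* Put $Z=X+u$. Then $[\mathfrak h,Z]+U=\mathfrak q$. Since $Z$ is nilpotent, $Z\in[\mathfrak h,Z]$. So $[\mathfrak h,Z]\cap U$ contains $Z-\frac12[h,Z]=\sum w_ix_iu_i\ne0$. ∎

## 3. Resonance

Call a semisimple pair *resonant* if some open set carries a nonzero locally invariant distribution that is supported on nilpotent elements and killed by a power of $\Delta$.

For nilpotent $X$, let $M_X$ be the space of locally invariant germs $T$ at $X$ with $\operatorname{supp}T^\natural\subset\{0\}$. Let $R_X\subset M_X$ consist of the germs killed by a power of $\Delta$. Both are modules over the algebra of $\mathfrak h$-invariant operators with polynomial coefficients. For $R_X$ this holds because $\operatorname{ad}\Delta$ is locally nilpotent on that algebra.

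**Lemma 2.**

1. *$R_X$ is finite dimensional and is graded by the eigenvalues of $E$.*
2. *The pair is resonant if and only if some $R_X\ne0$.*
3. *$R_X=0$ if $|w|>n/2$, or if $\omega$ does not vanish identically on $\mathfrak q^X$.*
4. *Every irreducible factor of a resonant pair is resonant, and no robust pair is resonant.*

*Proof.* (1) Restriction embeds $M_X$ in the span of the $\partial^\beta\delta$. By (1), $E$ acts semisimply on $M_X$, with finite multiplicities and with eigenvalues of the form $-|w|-w\cdot\beta$.

The operators $\omega/2$, $E+n/2$, $-\Delta/2$ form an $\mathfrak{sl}_2$-triple. On $R_X$ the first is locally nilpotent because degrees are bounded above, and the last is locally nilpotent by definition. So $R_X$ is a sum of finite dimensional $\mathfrak{sl}_2$-modules. Its weights are symmetric about $0$, are at most $n/2-|w|$, and have finite multiplicity. This proves part 1 and the first assertion of part 3.

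(2) Given a distribution as in the definition, choose $X$ in its support with maximal orbit dimension. By Lemma 1 its germ lies in $R_X$. The converse is clear.

(3) The principal symbol of $\Delta^\natural$ at $0$ is the restriction of $\omega$ to $[\mathfrak h,X]^\perp=\mathfrak q^X$. Applying $\Delta^\natural$ to $Q(\partial)\delta$ multiplies the top homogeneous part of $Q$ by this symbol. If the symbol is nonzero, $\Delta$ is therefore injective on $M_X$.

(4) Let $T\ne0$ have lowest degree in $R_X$. It is killed by $\partial(f)$ for every $f\in\mathbb C[\mathfrak q]^{\mathfrak h}$ with $f(0)=0$. By finite generation, this holds on a single neighbourhood of $X$. For a robust pair this contradicts Theorem A.

In general, $T$ is killed by the Laplacian of each irreducible factor. Pairing $T$ with a suitable test function in the remaining factors shows that this factor is resonant. ∎

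The two tests in part 3 are those of [vD, Se, Ha].

## 4. Absence of resonance implies regularity

**Proposition 3.** *If no descendant of $(\mathfrak g,\mathfrak h)$ is resonant, then (ii) holds.*

*Proof.* The set $\mathfrak q^{reg}$ is invariant and has full measure. So $F$ is invariant almost everywhere under the local flows of $\mathfrak h$, and $S=\Theta-F$ is locally invariant and singular. Suppose $S\neq0$.

*Choice of a point.* Among the points of $\operatorname{supp}S$ whose semisimple part has centralizer of minimal dimension, choose $Z_0$ with maximal orbit dimension. Let $Z_0=A+X$ be its Jordan decomposition, and use the notation of §2.1. Since $Z_0$ is not regular, $\mathfrak s\ne0$.

Restrict first to $\mathfrak c\oplus\mathfrak s$, and then to $\mathfrak c+X+U$, where $U$ is the slice at $X$ in $\mathfrak s$. Denote the double restriction by a tilde.

Let $Z=C+X+u\in\operatorname{supp}S$ be close to $Z_0$, with $C\in\mathfrak c$ and $u\in U$. The generalized kernel of $\operatorname{ad}Z$ lies in $\mathfrak z$. By minimality it equals $\mathfrak z$, so $X+u$ is nilpotent. Moreover
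$$[\mathfrak h,Z]=[A,\mathfrak h]\oplus[\mathfrak z\cap\mathfrak h,X+u].$$
Maximality and Lemma 1 give $u=0$. Thus, on a small box around $(A,0)$, there is a nonzero finite expansion
$$\tilde S=\sum_\beta S_\beta(C)\otimes\partial^\beta\delta(u).$$
Let $\mu$ be the largest value of $|w|+w\cdot\beta$ with $S_\beta\ne0$. Let $\tilde S_\mu$ be the sum of the corresponding terms.

*The equation.* Choose $k$ so that $\xi^kD^\flat$ has polynomial coefficients. Decompose it by degree in the variable of $\mathfrak s$. Its order is $2N$, and its symbol is given by §2.1, so
$$\xi^kD^\flat=\sum_{j\ge-2N}D_j,\qquad D_{-2N}=\xi(C)^k\Delta_{\mathfrak s}^N.$$
The sum is finite and each $D_j$ is $(\mathfrak z\cap\mathfrak h)$-invariant. By hypothesis, $G=\sum_jD_j^\natural\tilde\Theta$ is a measure. Letting $\rho_t$ act on $u$ only, (1) gives
$$t^{\mu+2N}\,G\circ\rho_t=\sum_jt^{j+2N}D_j^\natural\big(t^\mu\,\tilde\Theta\circ\rho_t\big).\tag{2}$$

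*The limit $t\to0$.* For compact $K$ in the box,
$$t^{|w|}\int_K|\tilde F\circ\rho_t|=\int_{\rho_tK}|\tilde F|\longrightarrow0.$$
Likewise $t^{|w|}G\circ\rho_t$ has bounded mass on $K$. Since $\mu\ge|w|$ and $N\ge1$, the left side of (2) tends to $0$, while $t^\mu\tilde\Theta\circ\rho_t\to\tilde S_\mu$. As $\xi(C)\ne0$ near $A$, we obtain
$$(\Delta_{\mathfrak s}^N)^\natural\tilde S_\mu=0.$$

By (1), $\tilde S_\mu$ is the restriction of $T=Q(E_{\mathfrak s})S^\flat$ for a suitable interpolation polynomial $Q$. Hence $T$ is nonzero, locally invariant, and killed by $\Delta_{\mathfrak s}^N$. Its support has nilpotent $\mathfrak s$-component. Pairing $T$ with a suitable test function of $C$ shows that $\mathfrak s$ is resonant, a contradiction. ∎

## 5. The listed pairs

**Lemma 4.** *Every irreducible factor of a descendant of a listed pair is listed.*

*Proof.* The roots of a descendant are the roots vanishing at $A$, with unchanged multiplicities. This settles (L1). The case (L2) is clear.

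For $\mathsf G(V,W)$, regard $A$ as an endomorphism of $V\oplus W$. Its kernel $V_0\oplus W_0$ is nondegenerate, and $\dim W_0-\dim V_0=\dim W-\dim V$. The kernel contributes $\mathsf G(V_0,W_0)$, whose irreducible factors are listed.

On its image $A$ is invertible. So the remaining roots vanishing at $A$ have the form $\pm e_i\pm e_j$, and have multiplicity $\dim_{\mathbb R}\mathbb F\in\{1,2,4\}$. The corresponding factors are robust. ∎

**Lemma 5.** *No listed pair is resonant.*

*Proof.* Lemma 2 settles (L1) and (L2). For the other cases put $p=\dim W\ge q=\dim V$ and $d=\dim_{\mathbb R}\mathbb F$. Write a nilpotent element as $X=x-x^*$ with $x:V\to W$. The form $\omega$ is a multiple of $\operatorname{Re}\operatorname{tr}x^*x$. We first show that $R_X=0$ in two situations.

**(a)** *There are non-isotropic vectors $a\in\ker x$ and $b\in\ker x^*$.* Then $z=b\langle a,\cdot\rangle$ defines an element of $\mathfrak q^X$ with $\omega(z)\ne0$.

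**(b)** *The subspace $L=\ker x$ equals $L^\perp$ in $V$, and $\operatorname{im}x$ is nondegenerate.* Write $q=2k$, and let $L'$ be an isotropic complement of $L$. Then $X$ gives isomorphisms $L'\to\operatorname{im}x\to L$ and kills $L$ and $\ker x^*$.

We may therefore take $h=-2,0,2$ on $L',W,L$ respectively. (The third member $Y$ of the triple is unique, hence lies in $\mathfrak q$.) The eigenvalues of $h$ on $\mathfrak q$ are $\pm2$. So all $w_i=2$, and
$$U=\ker(\operatorname{ad}Y:\mathfrak q_{-2}\to\mathfrak h_{-4}).$$
Here $\dim\mathfrak q_{-2}=dpk=n/2$. The space $\mathfrak h_{-4}$ consists of skew-Hermitian $k\times k$ matrices, so its dimension is less than $dk^2\le n/4$. Hence $|w|=2\dim U>n/2$.

We now treat the three families.

*(L3).* The operator $xx^*$ is self-adjoint and nilpotent on a definite space, so it is zero. Thus $L=\operatorname{im}x^*$ is isotropic, $\ker x=L^\perp$, and $\ker x^*\ne0$. Use (a) if $L\ne L^\perp$, and (b) otherwise.

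*(L4).* If $q=1$ the pair is robust, so let $q\ge2$. Now $x^*x=0$, so $\operatorname{im}x$ is isotropic and $x$ has rank at most one. Therefore $\ker x\neq0$ and $\dim\ker x^*\ge3$, and (a) applies.

*(L5).* If $x=0$, use (a). Otherwise $x$ has rank one, say $x=b\langle a,\cdot\rangle$, and nilpotence gives $\langle a,a\rangle\langle b,b\rangle=0$. If exactly one of $a,b$ is isotropic, use (b), exchanging $V$ and $W$ if necessary. If both are isotropic, identify $V$ with $W$ by an isometry sending $a$ to $b$. Then $x=x^*$, so the identity map defines an element of $\mathfrak q^X$ on which $\omega\ne0$. ∎

Lemmas 2, 4 and 5 and Proposition 3 prove **(i)⇒(ii)**.

## 6. Nilpotent measures killed by a power of $\Delta$

Call a semisimple pair *strongly resonant* if some $H^0$-invariant open set carries a nonzero positive $H^0$-invariant Radon measure that is supported on nilpotent elements and killed by a power of $\Delta$. Here $H^0$ is the identity component of $H$. Positivity will let us average over the components of $H$.

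### 6.1. Rank one

The following example is classical; compare [vD, Se].

**Lemma 6.** *An irreducible pair of rank one, with $\omega$ indefinite and $n=\dim\mathfrak q$ even and at least $4$, is strongly resonant.*

*Proof.* The nilpotent cone is $\{\omega=0\}$. On $\mathfrak q\setminus\{0\}$,
$$\Delta\,\delta^{(a)}(\omega)=(2n-4a-8)\,\delta^{(a+1)}(\omega).$$
So $\Delta^{n/2-1}\delta(\omega)=0$. ∎

### 6.2. Gram maps

**Lemma 7.** *Let $P_1,\dots,P_s$, $s\ge2$, be $B$-self-adjoint operators on $\mathfrak q$ with $P_iP_j+P_jP_i=2\epsilon_i\delta_{ij}$, where $\epsilon_i=\pm1$. Define $\pi=(y_0,y)$ by $y_0=B(x,x)$ and $y_i=B(x,P_ix)$. Let $\nu(y)$ be a distribution, homogeneous of degree $-\kappa$, on an open cone in $\mathbb R^s$. Suppose that*
$$\ell=n/4-1-\kappa$$
*is a nonnegative integer. Then $\Delta^{2\ell+1}\pi^*(\delta\otimes\nu)=0$ wherever $\pi$ is a submersion and $y$ lies in the cone.*

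*Proof.* The $P_i$ are traceless, since they are invertible and anticommute. Put $\Box=\sum_{i\ge1}\epsilon_i\partial_i^2$. The chain rule gives $\Delta\pi^*=4\pi^*L$, where
$$L=y_0(\partial_0^2+\Box)+2\sum_{i\ge1}y_i\partial_i\partial_0+\tfrac n2\partial_0.$$
For $e_{a,b}=\delta^{(a)}\otimes\Box^b\nu$ this yields
$$Le_{a,b}=(2\ell-a-4b)\,e_{a+1,b}-a\,e_{a-1,b+1}.$$
So the linear map $\tau^a\eta^{2b}\mapsto e_{a,b}$ intertwines $L$ with
$$2\ell\tau-(\tau^2+\eta^2)\partial_\tau-2\tau\eta\,\partial_\eta=\sum_\pm\big(\ell z_\pm-z_\pm^2\partial_{z_\pm}\big),\qquad z_\pm=\tau\pm\eta.$$
The two summands commute, and the $(\ell+1)$-st power of each kills $1$. ∎

**Lemma 8.** *The following pairs are strongly resonant.*

- **(a)** *$\mathsf G(V,W)$ over $\mathbb R$, with $V$ a definite plane and $W$ of even dimension $p\ge6$ and Witt index at least $2$.*
- **(b)** *$\mathsf G(\mathbb R^{1,1},W)$, with $W$ indefinite of even dimension $p\ge6$.*
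- **(c)** *$(\mathfrak{so}^*(2m+2),\mathfrak{so}^*(2)\oplus\mathfrak{so}^*(2m))$ with $m\ge3$.*
- **(d)** *$(\mathfrak{sl}_{m+1}\mathbb H,\mathfrak s(\mathfrak{gl}_1\mathbb H\oplus\mathfrak{gl}_m\mathbb H))$ with $m\ge2$.*
- **(e)** *The following complex pairs, viewed as real pairs: those of complex rank one with $\dim_{\mathbb C}\mathfrak q$ even and at least $4$, and $(\mathfrak{so}_{p+2},\mathfrak{so}_p\oplus\mathfrak{so}_2)$ with $p\ge6$ even.*

*Proof.* In (a)–(d), $\mathfrak g$ acts on a space $V\oplus W$ and $\mathfrak q$ exchanges the summands. In (c) and (d), $V=\mathbb H$ and $W=\mathbb H^m$, with skew-Hermitian forms in (c). Normalize $B$ as $\operatorname{Re}\operatorname{tr}(XX')$.

Let $J$ be the space of self-adjoint endomorphisms of $V$ in (a)–(c), and let $J=\operatorname{End}_{\mathbb H}V$ in (d). It has a basis $1,j_1,\dots,j_s$ in which the $j_i$ anticommute and $j_i^2=\pm1$. Extend $j_i$ by zero on $W$ and put $P_iX=j_iX+Xj_i$.

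These operators satisfy the hypotheses of Lemma 7. Up to a linear isomorphism, $\pi$ is the map $X\mapsto X^2|_V\in J$. It is a submersion wherever $X|_V$ is injective. Choose $\nu$ as follows.

| Case | $n$ | $s$ | $\nu$ | $\kappa$ | $\ell$ |
|---|---|---|---|---|---|
| (a) | $2p$ | 2 | $\delta(y)$ | 2 | $p/2-3$ |
| (b) | $2p$ | 2 | $\delta(y_1^2-y_2^2)$ on $y\ne0$ | 2 | $p/2-3$ |
| (c) | $4m$ | 2 | $\delta(y)$ | 2 | $m-3$ |
| (d) | $8m$ | 3 | $\delta(y)$ | 3 | $2m-4$ |

The group $H^0$ fixes $y_0$ and acts linearly on $y$, preserving $\sum\epsilon_iy_i^2$. In (b) this form is $y_1^2-y_2^2$. Hence $\pi^*(\delta\otimes\nu)$ is an invariant positive measure. On its support $X^2|_V$ is nilpotent, and therefore so is $X$.

To see that the measure is nonzero, we exhibit a point of its support with $X|_V$ injective.

- In (a) and (c), embed $V$ as a totally isotropic subspace of $W$.
- In (b), send an isotropic basis of $V$ to a nonzero isotropic vector and a non-isotropic vector orthogonal to it.
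- In (d), take $X|_V\ne0$ and $X|_W=0$.

For (e), pull back the Dirac measure by the holomorphic quadratic form, respectively by the holomorphic version of $\pi$ from (a), on the set where that map is a submersion. The computations in Lemmas 6 and 7, for $\nu=\delta$, use only that the coordinates annihilate $\delta$. So they apply to the holomorphic Laplacian $\Delta'$, with $n=\dim_{\mathbb C}\mathfrak q$. By conjugation they apply to $\overline{\Delta'}$. These operators commute, and $\Delta$ is a multiple of their sum. ∎

### 6.3. Two further examples

**Lemma 9.** *The pair $\mathsf G(V,W)$ over $\mathbb H$, with $V$ and $W$ indefinite of dimension $3$, is strongly resonant.*

*Proof.* Let $N_5$ and $N_1$ be the real irreducible $\mathfrak{sl}_2$-modules of dimensions $5$ and $1$, with invariant symmetric forms. In $(N_5\oplus N_1)\otimes\mathbb H$, let $W$ be spanned by the weights $4,0,-4$ of $N_5$. Let $V$ be spanned by the weights $\pm2$ and by $N_1$. The choices of sign of the two forms give all the required signatures. The $\mathfrak{sl}_2$-action supplies a triple $(h,X,Y)$ as in §2.2.

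The space $U=\mathfrak q^Y$ is spanned by $Y$, $Y^3$, and the skew-adjoint extensions of the maps from $N_1\otimes\mathbb H$ to the lowest weight line of $N_5\otimes\mathbb H$. Thus
$$w=(2,4,3,3,3,3),\qquad |w|=18=n/2.$$

The stabilizer of $X$ in $Sp(V)\times Sp(W)$ is the semidirect product of $Sp(1)\times Sp(1)$ with a unipotent group, so it is unimodular. The orbit of $X$ therefore has an invariant positive measure $T$, which is Radon off the boundary of the orbit. We have $T^\natural=c\delta$, so $ET=-18T$.

The germ of $\Delta T$ lies in $M_X$ and has degree $-20$. The list of weights forces $(\Delta T)^\natural=c'\partial_1\delta$, where $x_1$ is the coordinate along $Y$. Since $\omega T=0$ and $[\Delta,\omega]=4E+2n$,
$$\omega\Delta T=-(4E+72)T=0.$$
On the slice, $\omega=2B(X,Y)x_1$ with $B(X,Y)\neq0$. Hence $c'=0$, and $\Delta T=0$ by invariance. ∎

**Lemma 10.** *The pair $(\mathfrak e_{6(-26)},\mathfrak{so}(9,1)\oplus\mathbb R)$ is strongly resonant.*

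*Proof.* The restricted root system of $\mathfrak e_{6(-26)}$ is $A_2$, with multiplicity $8$. For suitable simple roots $\alpha,\beta$ we have $\mathfrak h=\mathfrak g_0\oplus\mathfrak g_{\alpha+\beta}\oplus\mathfrak g_{-\alpha-\beta}$.

The subspace $\Lambda=\mathfrak g_\alpha\oplus\mathfrak g_\beta\subset\mathfrak q$ consists of nilpotent elements and is totally isotropic of half dimension. Every term of $\Delta$, written in a basis adapted to $\Lambda$ and an isotropic complement, contains a derivative along $\Lambda$. So $\Delta$ kills Lebesgue measure on $\Lambda$.

The minimal parabolic subgroup of $H^0$ with nilradical $\mathfrak g_{\alpha+\beta}$ preserves $\Lambda$. It has the same modulus $e^{8(\alpha+\beta)}$ on $\Lambda$ as on its nilradical. Hence $g\mapsto\int_\Lambda\varphi(gx)\,dx$ is a density on the flag manifold of $H^0$. Integrating it shows that
$$T(\varphi)=\int_K\int_\Lambda\varphi(kx)\,dx\,dk$$
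is $H^0$-invariant, where $K\subset H^0$ is maximal compact. This positive measure has nilpotent support and satisfies $\Delta T=0$. ∎

## 7. The unlisted pairs

**Proposition 11.** *Every unlisted irreducible pair has a strongly resonant descendant.*

By the table of multiplicities [He, Ch. X, Table VI] and Berger's classification [B], the non-robust irreducible complex pairs and their real forms are as follows.

| Complex type | Real forms |
|---|---|
| AIII$_{p,q}$, $p>q\ge1$ | $\mathsf G(V,W)$ over $\mathbb C$; $(\mathfrak{sl}(V\oplus W),\mathfrak s(\mathfrak{gl}V\oplus\mathfrak{gl}W))$ over $\mathbb R$ or $\mathbb H$ |
| BDI$_{p,q}$, $p-q\ge3$, except $q=1$ with $p$ odd | $\mathsf G(V,W)$ over $\mathbb R$; $(\mathfrak{so}^*(p+q),\mathfrak{so}^*(p)\oplus\mathfrak{so}^*(q))$ |
| CII$_{p,q}$, $p\ge q\ge1$ | $\mathsf G(V,W)$ over $\mathbb H$; $(\mathfrak{sp}_{2p+2q}\mathbb R,\mathfrak{sp}_{2p}\mathbb R\oplus\mathfrak{sp}_{2q}\mathbb R)$; for $p=q$, two forms with $\mathfrak h=\mathfrak{sp}_{2p}\mathbb C$ |
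| FII | all have rank one and $\dim\mathfrak q=16$ |
| DIII$_r$ ($r\ge5$), EIII, EVI, EVII, EIX | forms in which $\mathfrak h$ contains a compact Cartan subalgebra of $\mathfrak g$; the six entries of Step 4 |

Here DIII$_r=(\mathfrak{so}_{2r},\mathfrak{gl}_r)$, so that DIII$_3=$ AIII$_{3,1}$ and DIII$_4=$ BDI$_{6,2}$. Pairs of group type are robust. So an unlisted irreducible pair is either a real form in the table, or a complex pair in the table viewed as real.

*Proof of Proposition 11.*

**Step 1: complex pairs.** Suppose some $m(\alpha)$, computed over $\mathbb C$, is odd and at least $3$. A generic point of $\ker\alpha$ gives a descendant of complex rank one and complex dimension $m(\alpha)+1$.

Otherwise the root system is of type $B$, $C$ or $F_4$, with long multiplicity $1$ and even short multiplicity $m\ge4$. Its Levi subsystem $B_2$ gives the descendant BDI$_{m+2,2}$. In both cases Lemma 8(e) applies.

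**Step 2: the first four rows.** Lemma 6 handles the indefinite forms of FII.

For pairs defined by a splitting $V\oplus W$, assume $\dim W\ge\dim V$. Choose decompositions $V=V_0\oplus V_1$ and $W=W_0\oplus W_1$, orthogonal if there is a form, with $\dim V_1=\dim W_1$. A generic element of $\mathfrak q$ acting only on $V_1\oplus W_1$ is invertible there and regular for that smaller pair. Its descendant is the pair attached to $(V_0,W_0)$. We choose $V_0$ and $W_0$ as follows.

- For the real linear and real symplectic pairs, take $\dim V_0=1$ and $2$ respectively. The descendant has rank one, is indefinite, and has dimension $2(p-q+1)$, respectively $4(p-q+1)$. Use Lemma 6.
- For the $\mathfrak{so}^*$ pairs and the quaternionic linear pairs, take $\dim_{\mathbb H}V_0=1$. Use Lemma 8(c) or (d).
- For an unlisted $\mathsf G(V,W)$ with $p>q$, the space $W$ is indefinite. If $\mathbb F\ne\mathbb R$ or $p-q$ is odd, take $\dim V_0=1$ and $W_0$ indefinite. Use Lemma 6.
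- Let $\mathbb F=\mathbb R$ and $p-q\ge4$ be even, so that $q\ge2$. If $V$ is indefinite, take $V_0=\mathbb R^{1,1}$ and $W_0$ indefinite, and use Lemma 8(b). If $V$ is definite, then $W$ has Witt index at least $2$, since (L3) and (L4) are excluded. Take $\dim V_0=2$ and $W_0$ of Witt index at least $2$, and use Lemma 8(a).
- If $\mathbb F=\mathbb H$ and $p=q$, then both spaces are indefinite and $p\ge3$, since (L3) and (L5) are excluded. Take $V_0,W_0$ indefinite of dimension $3$. Use Lemma 9.

For $\mathfrak h=\mathfrak{sp}_{2p}\mathbb C$, splitting off an orthogonal summand of the defining module in the same way reduces to $p=1$. There $\mathfrak q$ is four dimensional Minkowski space, and Lemma 6 applies.

**Step 3: the last row, with a compact Cartan subalgebra in $\mathfrak h$.** The space $\mathfrak q$ is an orthogonal sum of root planes $\mathfrak q_{\pm\gamma}$, and $\omega$ is definite on each. Both signs occur, since the pair is unlisted. Form the graph whose vertices are these pairs $\pm\gamma$, with two vertices adjacent when the roots are orthogonal.

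A nonzero $A\in\mathfrak q_{\pm\gamma}$ is conjugate, under the complex root subgroup $SL_2$ of $\gamma$, to a multiple of the coroot. Since $\mathfrak g_{\mathbb C}$ is simply laced, this subgroup commutes with the subalgebra generated by the roots orthogonal to $\gamma$. That subalgebra is therefore $[\mathfrak z,\mathfrak z]_{\mathbb C}$, and $\mathfrak s$ is the sum of the planes adjacent to $\pm\gamma$. The root system $\gamma^\perp$ and $\dim\mathfrak s$ identify the descendant:

| Type | Vertices | Valency | Descendant |
|---|---|---|---|
| DIII$_r$ | $\binom r2$ | $\binom{r-2}2$ | DIII$_{r-2}$ |
| EIII | 16 | 5 | AIII$_{5,1}$ |
| EVII | 27 | 10 | BDI$_{10,2}$ |
| EVI | 32 | 15 | DIII$_6$ |
| EIX | 56 | 27 | EVII |

Each graph is connected and has an odd cycle:

- For DIII$_r$, it is the disjointness graph of $2$-subsets of $\{1,\dots,r\}$. For $r\ge5$ it is connected and contains the cycle $12,34,15,23,45$.
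- For EIII, the vertices are the even subsets of $\{1,\dots,5\}$, adjacent when their symmetric difference has four elements. The five $4$-subsets generate the group of even subsets and have sum zero.
- In the other three cases the Weyl group of $\mathfrak h_{\mathbb C}$ is transitive on vertices, so all components have the same size. By the table, a disconnected graph would have a complete component with $16$ or $28$ vertices. This is impossible for mutually orthogonal roots in rank at most $8$. There are triangles, because the graph of the descendant has an edge.

Thus any two vertices are joined by a walk of even length. It follows that some vertex has two neighbours of opposite signs. Its descendant is indefinite, and again has a compact Cartan subalgebra in its fixed algebra.

Iterating, we reach such a form of AIII$_{3,1}$, of AIII$_{5,1}$, or of BDI$_{p,2}$ with $p=6$ or $10$. Lemma 6 handles the first two. The listed indefinite forms of BDI$_{p,2}$ have $\mathfrak h=\mathfrak{so}(p)\oplus\mathfrak{so}(1,1)$ or $\mathfrak{so}(p-1,1)\oplus\mathfrak{so}(2)$. Neither has a compact Cartan subalgebra. So our form is unlisted, and Step 2 applies.

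**Step 4: the remaining forms in the last row.** One is the pair of Lemma 10. The other five appear in the table below. Each comes from a grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak h\oplus\mathfrak g_1$, and the highest restricted root of $\mathfrak g$ has multiplicity one.

So for a maximally split Cartan subalgebra in $\mathfrak h$ and a compatible order, the highest root $\gamma$ is real and occurs in $\mathfrak g_1$. Take $A=X_\gamma+X_{-\gamma}$, with real root vectors. As in Step 3, the descendant is given by $\gamma^\perp$:

| Pair | Descendant |
|---|---|
| $(\mathfrak{so}(r,r),\mathfrak{gl}_r\mathbb R)$ | the same with $r-2$ |
| $(\mathfrak{so}^*(4m),\mathfrak{gl}_m\mathbb H)$ | the same with $m-1$ |
| $(\mathfrak e_{6(6)},\mathfrak{so}(5,5)\oplus\mathbb R)$ | $(\mathfrak{sl}_6\mathbb R,\mathfrak{gl}_5\mathbb R)$ |
| $(\mathfrak e_{7(7)},\mathfrak e_{6(6)}\oplus\mathbb R)$ | $\mathsf G(\mathbb R^{1,1},\mathbb R^{5,5})$ |
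| $(\mathfrak e_{7(-25)},\mathfrak e_{6(-26)}\oplus\mathbb R)$ | $\mathsf G(\mathbb R^{1,1},\mathbb R^{9,1})$ |

The first series ends at $(\mathfrak{sl}_4\mathbb R,\mathfrak{gl}_3\mathbb R)$ for $r=3$, or at $\mathsf G(\mathbb R^{1,1},\mathbb R^{3,3})$ for $r=4$. The second ends at $\mathsf G(\mathbb R^{1,1},\mathbb R^{5,1})$ for $m=2$. Lemmas 6 and 8(b) cover all these pairs. ∎

## 8. From a measure to an eigendistribution

**Proposition 12.** *If $(\mathfrak g,\mathfrak h)$ has a strongly resonant descendant, then (iv) fails.*

*Proof.* Use the notation of §2.1 for this descendant. The normalizer of $\mathfrak z$ in $H$ permutes the weights of $\mathfrak c$ in $\mathfrak g_{\mathbb C}$ and preserves the projection to the centre of $\mathfrak g$. So it acts on $\mathfrak c$ through a finite group. After moving $A$ slightly within $\mathfrak c$, we may assume that $H^A$ acts trivially on $\mathfrak c$. The group $H^A$ has finitely many components.

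**A finite dimensional module.** Let $T$ be a measure on an open subset of $\mathfrak s$ as in the definition of strong resonance. Choose $X\in\operatorname{supp}T$ whose $(H^A)^0$-orbit $\mathcal O$ has maximal dimension. Let $\Omega\subset\mathfrak s$ be the complement of the nilpotent orbits of smaller dimension. This set is open and $H^A$-invariant.

By Lemma 1, $\mathcal O$ is open in $\operatorname{supp}T$ and closed in $\Omega$. Thus $T|_{\mathcal O}$ is a positive Radon measure on $\Omega$, killed by a power of $\Delta_{\mathfrak s}$. The sum of its translates over the components of $H^A$ is nonzero, by positivity.

Let $R$ be the space of $H^A$-invariant distributions on $\Omega$ that are supported on $H^AX$ and killed by a power of $\Delta_{\mathfrak s}$. We have shown $R\ne0$. Taking germs embeds $R$ in $R_X$, so $r=\dim R$ is finite. The $H^A$-invariant operators on $\mathfrak s$ with polynomial coefficients preserve $R$. Invariant polynomials without constant term act nilpotently on $R$, since they raise degree.

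**An invariant open set.** Let $\mathcal W$ be a small ball around $A$ in $\mathfrak c$. Let $\Omega_\varepsilon$ be the set of $x\in\Omega$ such that all eigenvalues of $\operatorname{ad}_{\mathfrak g}x$ have modulus less than a small $\varepsilon$. It contains $H^AX$.

For $Z\in\mathcal W+\Omega_\varepsilon$ we have $\xi(Z)\neq0$ and $\operatorname{ad}A=\phi(\operatorname{ad}Z)$. Here $\phi$ is the locally constant function equal to $\lambda$ near each eigenvalue $\lambda$ of $\operatorname{ad}A$. So an element of $H$ carrying one such $Z$ to another fixes $A$. Consequently
$$H\times^{H^A}(\mathcal W+\Omega_\varepsilon)\longrightarrow\mathfrak q$$
is a diffeomorphism onto an $H$-invariant open set $\mathcal V$.

Every element of $C^\infty(\mathcal W)\otimes R$ is therefore $S^\flat$ for a unique $H$-invariant distribution $S$ on $\mathcal V$, and $S$ is singular. It remains to choose this element so that $S$ is a nonzero eigendistribution.

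**The eigenvalue equations.** Put $I=\mathbb C[\mathfrak q]^H$, $\xi_0=\xi|_{\mathfrak c}$ and $\mathcal A=\mathbb C[\mathfrak c][\xi_0^{-1}]$. Let $\mathcal D$ be the ring of differential operators on $\mathfrak c$ with coefficients in $\mathcal A$.

On $C^\infty(\mathcal W)\otimes R$ the function $\xi-\xi_0$ acts nilpotently, so $\xi^{-1}$ acts by a matrix over $\mathcal A$. By §2.1, the operators $\partial(f)^\flat$ preserve this space and define an algebra homomorphism
$$I\to\operatorname{Mat}_r(\mathcal D),\qquad f\mapsto L_f.$$
For $f$ homogeneous of degree $j$, the operator $L_f$ has order at most $j$, and its symbol in order $j$ is $f|_{\mathfrak c}\cdot\mathrm{Id}$.

The algebra $I$ contains the polynomials $\operatorname{tr}(\operatorname{ad}x)^j$ and the linear forms on the central part of $\mathfrak q$. Their only common zero in $\mathfrak c_{\mathbb C}$ is $0$. Hence $\mathbb C[\mathfrak c]$ is a finite $I$-module.

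Let $\mathcal M=\mathcal D^r$ be the left $\mathcal D$-module of row vectors, with $I$ acting on the right through the $L_f$. Passing to symbols shows that $\mathcal M$ is finitely generated over the commutative, finitely generated algebra $\mathcal A\otimes I$. By Nakayama's lemma and the Nullstellensatz, there is a character $\chi$ of $I$ such that
$$\mathcal M_\chi=\mathcal M/(\mathcal M\cdot\ker\chi)\ne0.$$

This $\mathcal D$-module is finitely generated over $\mathcal A$. It is therefore a vector bundle with flat connection on the connected variety $\{\xi_0\ne0\}\subset\mathfrak c_{\mathbb C}$, and its rank is positive. So it has a nonzero holomorphic solution near $A$. Such a solution is a column vector $\psi$ with $L_f\psi=\chi(f)\psi$ for all $f\in I$.

Shrink $\mathcal W$ and restrict $\psi$ to it. We obtain a nonzero element of $C^\infty(\mathcal W)\otimes R$. The corresponding $S$ is a nonzero singular $H$-invariant eigendistribution on $\mathcal V$. ∎

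If (i) fails, an unlisted factor is itself a descendant. Propositions 11 and 12 then show that (iv) fails. This proves **(iv)⇒(i)** and completes the proof of the Main Theorem. ∎
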